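\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{cor*}{Corollary}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\begin{document}

\title{A note on the Talbot effect for data with curved jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the periodic Schr\"odinger equation with data that jump across a curve or a sphere. First, we extend Oskolkov's theorem from the circle to the two-dimensional torus: if the data are piecewise smooth with jumps along curves of finite type, the solution is bounded uniformly in time and is continuous at every irrational time. Second, we show that this fails for the characteristic function of a ball in every higher dimension. Finally, we find the threshold for the ball in dimension three: the solution is H\"older continuous if the irrationality exponent of the time is less than $3$, and unbounded if it is greater than $3$.
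\end{abstract}

\maketitle

\section{Introduction}

Let $Q(n)=\frac12 n\cdot An$ be a positive definite quadratic form that is integer valued on $\Z^d$, so that the symmetric matrix $A$ has integer entries. We write $e(s)=e^{2\pi i s}$ and consider, on $\T^d=\R^d/\Z^d$, the operators
\[ U(t)f(x)=\sum_{n\in\Z^d}\hat f(n)\,e(tQ(n)+n\cdot x). \]
For $Q(n)=|n|^2$, the function $u=U(t)f$ solves $2\pi i\,\partial_tu=\Delta u$ with initial data $f$.

At a rational time, $U(t)f$ is a finite linear combination of translates of $f$, with Gauss sums as coefficients \cite{BK}, \cite{Ta1}. Since the same is true of $U(-t)$, a discontinuous $f$ remains discontinuous at all rational times. On the circle, irrational times behave in the opposite way. Building on \cite{AO}, Oskolkov \cite{Os} proved:

\begin{letterthm}\label{A}
If $d=1$ and $f$ has bounded variation, then $\sup_t\|U(t)f\|_\infty<\infty$, and $U(t)f$ is continuous for every irrational $t$.
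\end{letterthm}

This dichotomy is the mathematical form of the Talbot effect in optics. Its finer properties have been studied in \cite{KR}, \cite{Ro}, \cite{ET} and many later papers, and Berry \cite{Be} predicted similar behavior in higher dimensions.

\subsection{Curved jumps in two dimensions}
Theorem \ref{A} carries over at once to tensor products of functions of one variable. The closest earlier work beyond that case is due to Erdo\u{g}an, Huynh and McConnell \cite{EHM}. They study the regularity and fractal dimension of the solution at almost every time, for data of bounded variation in the sense of Vitali and for characteristic functions of polygons and polytopes. None of these classes contains a disc, whose Fourier coefficients oscillate and have size $|n|^{-3/2}$ in every direction. To our knowledge, the analogue of Theorem \ref{A} was not known for any datum with a curved jump.

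We call a bounded Lipschitz domain $\Omega\subset\R^2$ \emph{admissible} if its boundary is a finite union of compact smooth regular arcs, meeting only at their endpoints, whose curvature nowhere vanishes to infinite order. Corners and inflection points are allowed, and every domain bounded by a real analytic curve is admissible.

\begin{thm}\label{T1}
Let $d=2$. Let $f$ be a finite sum of periodizations of functions $g\mathbf 1_\Omega$, with $g\in C^\infty(\R^2)$ and $\Omega$ admissible. Then
\[ \sup_{t\in\R}\|U(t)f\|_\infty<\infty, \]
and $U(t)f$ is continuous for every irrational $t$. Moreover, the map $t\mapsto U(t)f\in L^\infty(\T^2)$ is continuous at every irrational $t$, and $U(t)f$ is H\"older continuous unless $t$ is rational or a Liouville number.
\end{thm}

\subsection{The ball in higher dimensions}
Now let $d\ge3$ and $Q(n)=|n|^2$, and let $f_R$ be the periodization of the characteristic function of $\{|x|\le R\}$, where $0<R<1/2$. A spherical jump focuses at its center. This is known for partial Fourier sums, where it is called the Pinsky phenomenon \cite{PST}, \cite{KN}, and for the Schr\"odinger equation at short times (see \cite{Ta2}). Our second result shows that the focusing is also felt at irrational times. For irrational $t$, set
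\[ c_d(t)=\liminf_{q\to\infty}\ q^{d/(d-2)}\min_{a\in\Z}|t-a/q|. \]

\begin{thm}\label{T2}
If $c_d(t)<\infty$, then $U(t)f_R$ is not continuous. If $c_d(t)=0$, then $U(t)f_R\notin L^\infty(\T^d)$.
\end{thm}

Recall that the irrationality exponent $\mu(t)$ is the infimum of those $\mu$ for which $|t-a/q|<q^{-\mu}$ has only finitely many solutions. In dimension three, Theorem \ref{T2} shows that the solution is unbounded when $\mu(t)>3$. Our third result is that this exponent is sharp.

\begin{thm}\label{T3}
If $d=3$ and $t$ is irrational with $\mu(t)<3$, then $U(t)f_R$ is H\"older continuous.
\end{thm}

By Dirichlet's theorem, $c_d(t)<\infty$ whenever $d\ge4$. By the Jarn\'ik--Besicovitch theorem, the set $\{\mu(t)\ge\mu\}$ has Hausdorff dimension $2/\mu$ for $\mu\ge2$. We therefore obtain:

\begin{cor*}
The evolution of the characteristic function of a ball of radius less than $1/2$ is continuous at every irrational time if $d\le2$, and at no time if $d\ge4$. If $d=3$, the times at which it is discontinuous form a set of Hausdorff dimension $2/3$.
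\end{cor*}

We do not treat irrational forms $Q$, or the borderline times in dimension three with $\mu(t)=3$ and $c_3(t)=\infty$.

The proof of Theorem \ref{T1} sorts the dyadic scales according to the rational approximations of $t$, and factors the operator on each group of scales into a Gauss sum and a Euclidean part. This device comes from the theory of discrete singular integrals; see Arkhipov and Oskolkov \cite{AO}, Stein and Wainger \cite{SW}, and Pierce \cite{Pi}. The difficulty here is that Weyl's bound gives only $O(1)$ at a typical scale. We gain a power by sliding the kernel along the jump by one of its approximate periods. For Theorem \ref{T3}, Weyl differencing is exactly critical, and the gain comes from cancellation among the differenced sums.

Section \ref{S2} records the kernel estimate that we need. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}, respectively.

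Throughout, $\|s\|$ is the distance from $s$ to $\Z$, and $N\geq 2$ is a power of $2$. We fix a smooth radial function $\phi$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$, and put $\psi(\xi)=\phi(\xi)-\phi(2\xi)$. The operators $P_{\le N}$ and $P_N$ have multipliers $\phi(n/N)$ and $\psi(n/N)$. Implied constants may depend on $Q$ and on the data; they depend on $t$ only in Section \ref{S5}. Van der Corput's lemma and stationary phase are used in the form given in Chapter VIII of \cite{St}.

\section{Gauss sums and the kernel}\label{S2}

For $(a,q)=1$, define the $q$-periodic function
\[ G(r)=q^{-d}\sum_{n \bmod q}e\big((aQ(n)+n\cdot r)/q\big),\qquad r\in\Z^d. \]
Squaring gives $|G(r)|^2\le q^{-d}\,\#\{h\bmod q: Ah\equiv0\}\lesssim q^{-d}$. Fourier inversion modulo $q$ then yields
\beq\label{revival}
U(a/q)f(x)=\sum_{r\bmod q}G(r)f(x-r/q),\qquad |G(r)|\lesssim q^{-d/2}.
\eeq

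We call $m$ a \emph{bump} if it belongs to a fixed bounded set of smooth functions supported in $|\xi|\le4$. Given a bump $m$ and $t=a/q+\beta$, put
\[ K(y)=\sum_n m(n/N)e(tQ(n)+n\cdot y),\qquad k(z)=\int m(\xi/N)e(\beta Q(\xi)+\xi\cdot z)\,d\xi, \]
\[ w=\max(1/N,N|\beta|),\qquad \theta=qw,\qquad Q^*(z)=\tfrac12z\cdot A^{-1}z. \]
The following lemma is a standard form of Weyl's inequality (compare \cite{Bo}).

\begin{lemma}\label{kernel}
We have $K(y)=\sum_{r\in\Z^d}G(r)k(y-r/q)$, and
\[ k(z)=(N/w)^{d/2}B(z/w)\times\begin{cases}1&\text{if }N^2|\beta|\le1,\\ e(-Q^*(z)/\beta)&\text{if }N^2|\beta|>1,\end{cases} \]
where $B$ lies in a fixed bounded set of Schwartz functions. If $\theta\le1$, then $|K(y)|\lesssim(N/\theta)^{d/2}$.
\end{lemma}

\begin{proof}
The first identity follows from (\ref{revival}) and Poisson summation. If $N^2|\beta|\le1$, then $B$ is the inverse Fourier transform of $m(\xi)e(N^2\beta Q(\xi))$. Otherwise we convolve with the Euclidean fundamental solution, which gives
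\[ k(z)=c|\beta|^{-d/2}e\Big(-\frac{Q^*(z)}\beta\Big)\int\check m(y)\,e\Big(-\frac{Q^*(y)}{N^2\beta}\Big)e\Big(\frac{y\cdot A^{-1}z}{N\beta}\Big)dy. \]
This has the required form. Finally, if $w\le1/q$, then $\sum_r|B((y-r/q)/w)|\lesssim1$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

By linearity we may assume that $f$ is the periodization of a single function $F=g\mathbf 1_\Omega$. Let $\Gamma=\partial\Omega$, let $\sigma$ be arc length on $\Gamma$, and let $\gamma$ denote any one of the arcs, parametrized by arc length and extended slightly past its endpoints. Van der Corput's lemma and the hypothesis on the curvature provide $0<\kappa\le1/2$ such that
\beq\label{decay}
\Big|\int_Ie(\xi\cdot\gamma(s))\,ds\Big|\lesssim|\xi|^{-\kappa}
\eeq
uniformly over subintervals $I$ of the original parameter interval.

\subsection{Outline of the major/minor decomposition}
For $n\ne0$ we have
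\[ \hat f(n)=\sum_{l=1}^2\frac{n_l}{2\pi i|n|^2}\,\widehat{\partial_lF}(n),\qquad \partial_lF=(\partial_lg)\mathbf 1_\Omega-g\nu_l\,\sigma, \]
where $\nu$ is the outer normal. Write $f=f_0+f_1$, where $f_1$ is the contribution of the measures $g\nu_l\sigma$. The periodization $f'$ of $(\partial_lg)\mathbf 1_\Omega$ satisfies $\|f'(\cdot+y)-f'\|_2^2\lesssim|y|$, and hence $\sum_{|n|\ge N}|\widehat{f'}(n)|^2\lesssim1/N$. Applying Cauchy--Schwarz on dyadic annuli, we get
\beq\label{f0}
\sum_{|n|\ge N}|\hat f_0(n)|\lesssim N^{-1/2}.
\eeq
So $f_0$ satisfies all the conclusions of the theorem, and it remains to sum the functions $u_N=U(t)P_Nf_1$. Each $u_N$ is a sum of boundedly many terms
\beq\label{uN}
\frac1N\int K(x-\gamma(s))\,\omega(s)\,ds,
\eeq
where $\omega$ is a fixed smooth function and $K$ is formed with the bump $m(\xi)=\psi(\xi)\xi_l/|\xi|^2$.

We measure the distance of $t$ from the rationals at scale $N$ by
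\[ Y(N)=\min_{j\ge1}\ \max(j,N\|jt\|). \]
The theorem rests on two estimates, in which $\delta=\kappa/64$.

\begin{prop}\label{single}
For all $t$ and $N$, we have $\|u_N\|_\infty\lesssim Y(N)^{-\delta}$.
\end{prop}

\begin{prop}\label{block}
Let $(a,q)=1$, and let $\mathcal I$ be a finite set of consecutive scales $N$, each satisfying
\beq\label{major}
N\ge q^3,\qquad N|t-a/q|\le q^{-3}.
\eeq
Then $\|\sum_{N\in\mathcal I}u_N\|_\infty\lesssim q^{-\delta}$.
\end{prop}

Let us first deduce the theorem. Let $a_k/q_k$ be the convergents of $t$, with $q_0=1$, and put $q_{k+1}=\infty$ if $t=a_k/q_k$. The $k$-th \emph{block} consists of the scales with $q_k^2\le N<q_{k+1}^2$. Fix such a scale and write $a/q=a_k/q_k$. Since $|qt-a|\le1/q_{k+1}$, both $q$ and $N|qt-a|$ are at most $\sqrt N$. We claim that
\beq\label{Ylower}
Y(N)\ge\tfrac12\max(q,N|qt-a|).
\eeq
Indeed, let $j\ge1$ and $l\in\Z$. If $l/j=a/q$, then $j\ge q$ and $|jt-l|\ge|qt-a|$. Otherwise
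\[ 1\le|ja-lq|\le q|jt-l|+j|qt-a|\le2N^{-1/2}\max(j,N|jt-l|), \]
and (\ref{Ylower}) follows in either case.

Call a scale in this block \emph{major} if it satisfies (\ref{major}), and \emph{minor} otherwise. The major scales are consecutive, so Proposition \ref{block} applies to them. A minor scale has $N<q^3$ or $N|qt-a|>q^{-2}$. Hence only $O(\log 2q)$ minor scales have $N|qt-a|\le q$, and along the others the bound (\ref{Ylower}) grows geometrically. By Proposition \ref{single}, the minor scales contribute $O(q^{-\delta}\log2q)$ in total. Thus the sum of $u_N$ over any finite set of consecutive scales in the $k$-th block is $O(q_k^{-\delta/2})$.

Since $q_{k+2}\ge2q_k$, the partial sums of $\sum_Nu_N$ are bounded uniformly in $t$ and $x$. They converge in $L^2$, so $\sup_t\|U(t)f\|_\infty<\infty$. In the same way,
\[ \Big\|\sum_{N\ge q_k^2}u_N\Big\|_\infty\lesssim q_k^{-\delta/2}. \]
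If $t$ is irrational, then $q_k\to\infty$ and the series converges uniformly, so $U(t)f$ is continuous. All times near $t$ share the denominators $q_0,\dots,q_k$, so the same tail bound gives continuity in time. Finally, if $\|jt\|\ge cj^{1-\mu}$ for all $j\geq1$, then $Y(N)\ge (cN)^{1/\mu}$, and Proposition \ref{single} gives H\"older continuity.

\subsection{Lattice points near the boundary}

\begin{lemma}\label{count}
For $x\in\R^2$, $q\ge1$ and $W>0$, the number $\mathcal N$ of $r\in\Z^2$ with $\dist(x-r/q,\Gamma)\le W$ satisfies
\[ \mathcal N\lesssim q^2W(1+W)+q^{1-\kappa/2}. \]
\end{lemma}

\begin{proof}
If $W\ge1/q$, this follows by comparing areas. By monotonicity in $W$, we may therefore assume that $q^{-1-\kappa/2}\le W\le1/q$. For each $r$ that is counted, the disc of radius $2W$ about $x-r/q$ has $\sigma$-measure $\gtrsim W$. Let $\varphi\ge0$ be a Schwartz function with $\varphi(z)\ge1$ for $|z|\le2$. By Poisson summation and (\ref{decay}),
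\[ W\mathcal N\lesssim\int\sum_r\varphi\Big(\frac{x-y-r/q}W\Big)d\sigma(y)\le(qW)^2\sum_{n\in\Z^2}|\hat\varphi(qWn)\,\hat\sigma(qn)|\lesssim(qW)^2+q^{-\kappa}. \]
Dividing by $W$ proves the lemma.
\end{proof}

By Lemma \ref{kernel}, the expression (\ref{uN}) equals $\sum_{r\in\Z^2}G(r)v(x-r/q)$, where
\[ v(x)=\frac1N\int k(x-\gamma(s))\,\omega(s)\,ds. \]
A disc of radius $\rho$ has $\sigma$-measure $O(\rho)$, so
\beq\label{v}
|v(x)|\lesssim\frac1w\int\Big(1+\frac{|x-y|}w\Big)^{-5}d\sigma(y)\lesssim\Big(1+\frac{\dist(x,\Gamma)}w\Big)^{-3}.
\eeq
If $\theta\le1$, then Lemma \ref{count} with $W=w,2w,4w,\dots$ gives
\beq\label{sum}
\sum_{r\in\Z^2}|G(r)|\Big(1+\frac{\dist(x-r/q,\Gamma)}w\Big)^{-3}\lesssim\theta+q^{-\kappa/2}.
\eeq

\subsection{Bound for a single scale}
We prove Proposition \ref{single}. Write $Y=Y(N)$. By Dirichlet's theorem there is a reduced fraction $a/q$ with $q\le N$ and $|qt-a|\le1/N$. Then $\theta\le1$ and $Y\le q\le N$, so (\ref{v}) and (\ref{sum}) give
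\[ \|u_N\|_\infty\lesssim\theta+Y^{-\kappa/2}. \]
This suffices if $Y$ is bounded or if $\theta\le Y^{-\kappa/64}$. It is therefore enough to show, for large $Y$, that
\beq\label{second}
\|u_N\|_\infty\lesssim\theta^{-1}Y^{-\kappa/32}.
\eeq

Put $E=\theta K/N$. By Lemma \ref{kernel}, $|E|\lesssim1$ and $|\nabla E|\lesssim N$. Suppose that $h\in\Z^2$, $|h|\le N$, and $z\equiv tAh \pmod{\Z^2}$. Replace $n$ by $n+h$ in the sum defining $K$. Since $m(\cdot+h/N)-m$ is $|h|/N$ times a bump, Lemma \ref{kernel} gives
\beq\label{quasi}
E(y)=e(tQ(h)+h\cdot y)\,E(y+z)+O(|h|/N).
\eeq

Let $J=\lfloor Y^{\kappa/16}\rfloor$ and $\ell=J^{-8}$, and note that $J^{16}\le Y^\kappa\le N$. Write $y(s)=x-\gamma(s)$, and divide the parameter interval into intervals $I$ of length between $\ell$ and $2\ell$. On each of these, $\omega$ is constant up to $O(\ell)$. So (\ref{second}) will follow from
\beq\label{arc}
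\Big|\int_IE(y(s))\,ds\Big|\lesssim\ell J^{-1/2}.
\eeq

Let $\tau$ be the unit vector $y'(s)$ at some point of $I$, and let $\tau^\perp$ be a unit normal to it. By Minkowski's theorem on linear forms, there is a nonzero $(h,l)\in\Z^2\times\Z^2$ such that $z=tAh-l$ satisfies
\[ |h_1|,\,|h_2|\le\frac N{J^2},\qquad|z\cdot\tau^\perp|\le\frac1{NJ^2},\qquad|z\cdot\tau|\le\frac{J^6}N. \]
In particular $N|z|<Y\le N$, which forces $h\ne0$. Any nonzero coordinate $j$ of $Ah$ has $N\|jt\|<Y$, and so $|j|\ge Y$ by the definition of $Y$. Therefore $|h|\gtrsim Y$.

Put $s_0=z\cdot\tau$. For $0\le j<J$ we have $|js_0|\le J^7/N\le\ell/J$. Hence, for $s\in I$,
\[ |y(s)+jz-y(s+js_0)|\lesssim J|z\cdot\tau^\perp|+|js_0|\,\ell\lesssim\frac1{NJ}. \]
We apply (\ref{quasi}) to the pair $(jh,jz)$, and use this estimate both in the argument of $E$ and in the phase $jh\cdot y(s)$. The result is
\[ E(y(s))=c_j\,e\big(jh\cdot y(s+js_0)\big)\,E\big(y(s+js_0)\big)+O(1/J), \]
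where $c_j=e(tQ(jh)-j^2h\cdot z)$ does not depend on $s$. Now integrate over $I$, translate $s$ by $js_0$ at a cost of $O(\ell/J)$, and average over $j$:
\[ \int_IE(y(s))\,ds=\int_IE(y(s))\ \frac1J\sum_{j=0}^{J-1}c_j\,e(jh\cdot y(s))\,ds+O(\ell/J). \]
By (\ref{decay}), the integral over $I$ of the squared modulus of the average is
\[ O(\ell/J+|h|^{-\kappa})=O(\ell/J). \]
Cauchy--Schwarz now gives (\ref{arc}), and Proposition \ref{single} is proved.

\subsection{Bound for a block of major scales}
We prove Proposition \ref{block}. Under (\ref{major}) we have $\theta\le q^{-2}$, so the right side of (\ref{sum}) is $O(q^{-\kappa/2})$.

Consider first the scales with $N^2|\beta|>1$, for which $w=N|\beta|$ and
\[ v(x)=\frac1w\int e\Big(-\frac{Q^*(x-\gamma(s))}\beta\Big)B\Big(\frac{x-\gamma(s)}w\Big)\omega(s)\,ds. \]
The second derivative of $Q^*(x-\gamma(s))$ is $2Q^*(\gamma'(s))+O(|x-\gamma(s)|)$. It is therefore bounded below where $|x-\gamma(s)|\le2c$, for a small fixed $c>0$. Cut the arc into pieces of length at most $c$, and insert the cutoff $\phi(2(x-\gamma(s))/c)$. The amplitude then has supremum and total variation $O((1+\dist(x,\Gamma)/w)^{-3})$, and van der Corput's lemma supplies a factor $|\beta|^{1/2}$. On the complementary part we have $|x-\gamma(s)|\ge c/2$, so the rapid decay of $B$ improves (\ref{v}) by a factor $w$. Thus
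\[ |v(x)|\lesssim\big((N^2|\beta|)^{-1/2}+N|\beta|\big)\Big(1+\frac{\dist(x,\Gamma)}w\Big)^{-3}. \]
The first factor has a bounded sum over these scales, since $N|\beta|\le1$. By (\ref{sum}), they contribute $O(q^{-\kappa/2})$.

Next consider the scales with $N^2|\beta|\le1$. Here $m(\xi)(e(N^2\beta Q(\xi))-1)$ is $N^2\beta$ times a bump. Applying (\ref{v}) and (\ref{sum}) at the time $a/q$, we find
\[ \|u_N-U(a/q)P_Nf_1\|_\infty\lesssim N^2|\beta|\,q^{-\kappa/2}, \]
which again sums to $O(q^{-\kappa/2})$. The main terms telescope, and by (\ref{f0}) we may replace $f_1$ by $f$ in them with an error $O(q^{-3/2})$. It remains to bound $U(a/q)(f-P_{\le N}f)$ for $N\ge q^3/2$.

Let $\rho(x)=\dist(x,\Gamma+\Z^2)$. Then $|f(x)-f(x-y)|\lesssim\min(1,|y|/\rho(x))$, and therefore
\[ |f-P_{\le N}f|\lesssim\min(1,1/(N\rho)). \]
We insert this in (\ref{revival}). By Lemma \ref{count}, the residues $r$ with $\rho(x-r/q)\le q^{-3/2}$ contribute $O(q^{-\kappa/2})$. The others contribute $O(q\cdot q^{3/2}/N)=O(q^{-1/2})$. This proves Proposition \ref{block}, and with it Theorem \ref{T1}.

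\section{Proof of Theorem \ref{T2}}\label{S4}

Let $F$ be the characteristic function of the ball. The asymptotics of Bessel functions give
\[ \hat F(\xi)=\sum_\pm b_\pm(|\xi|)\,e(\pm R|\xi|),\qquad|\xi|\ge1, \]
where $b_\pm$ are classical symbols of order $-(d+1)/2$ with nonzero leading coefficients. Since $2R<1$, we can choose $\chi\in C_c^\infty(0,\infty)$ with $\chi(R/2)=1$ and with $2\rho+R<1$ for all $\rho$ in its support. For small $\beta\ne0$, let $\Psi_\beta$ be the operator with multiplier $\chi(|\beta||n|)$. By Poisson summation,
\[ U(\beta)\Psi_\beta f_R(0)=\sum_{l\in\Z^d}\int\hat F(\xi)\,\chi(|\beta||\xi|)\,e(\beta|\xi|^2+l\cdot\xi)\,d\xi. \]
After the substitution $\xi=y/|\beta|$, the phases are $|\beta|^{-1}(\operatorname{sgn}(\beta)|y|^2\pm R|y|+l\cdot y)$. For $l\ne0$, the expression in parentheses has gradient $\gtrsim|l|$ on the support. These terms therefore total $O(|\beta|^j)$ for every $j$.

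For $l=0$ the integral is radial. One choice of sign has no critical point, and the other has a nondegenerate critical point at $|y|=R/2$. Stationary phase gives
\[ |U(\beta)\Psi_\beta f_R(0)|\gtrsim|\beta|^{-d}\,|\beta|^{(d+1)/2}\,|\beta|^{1/2}=|\beta|^{1-d/2}. \]

Now let $t=a/q+\beta$. Then $U(\beta)\Psi_\beta=U(-a/q)\Psi_\beta U(t)$, and by (\ref{revival}) the norm of $U(-a/q)$ on $L^\infty$ is $O(q^{d/2})$. Hence
\[ \|\Psi_\beta U(t)f_R\|_\infty\gtrsim q^{-d/2}|\beta|^{1-d/2}=\big(q^{d/(d-2)}|\beta|\big)^{-(d-2)/2}. \]
The operators $\Psi_\beta$ are uniformly bounded on $L^\infty$, and they annihilate any given trigonometric polynomial once $\beta$ is small. So, as $\beta\to0$, the left side stays bounded if $U(t)f_R$ is bounded, and tends to zero if $U(t)f_R$ is continuous. Theorem \ref{T2} follows.

\section{Proof of Theorem \ref{T3}}\label{S5}

Fix $\mu$ with $\mu(t)<\mu<3$, so that $\|jt\|\gtrsim j^{1-\mu}$ for $j\ge1$, and put $\delta_0=1/\mu-1/3>0$. In dimension three,
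\[ \hat F(\xi)=\frac{\sin(2\pi R|\xi|)-2\pi R|\xi|\cos(2\pi R|\xi|)}{2\pi^2|\xi|^3}. \]
Thus $U(t)P_Nf_R(x)$ is $N^{-2}$ times a sum of two expressions
\[ S(b)=\sum_{n\in\Z^3}b(|n|/N)\,e(R|n|+t|n|^2+n\cdot x). \]
Here we now allow $R$ to have either sign, and $b$ lies in a bounded set of smooth functions supported in $[1/2,2]$. Theorem \ref{T3} is a consequence of the following estimate.

\begin{prop}\label{three}
There is $\delta>0$ such that $|S(b)|\lesssim N^{2-\delta}$, uniformly in $x$.
\end{prop}

\subsection{Outline of the decomposition}
We may assume that $N$ is large. Let $0<\eta<1/10$ be a small number, to be chosen last, and set
\[ M=N^\eta,\qquad D=N^{2/3}M,\qquad L=D/\sqrt N=N^{1/6}M. \]
Exponents denoted by $C$ do not depend on $\eta$. Consider the planar lattice
\[ \Lambda=\big\{\big(h/D,\ N(2th-k)/D\big):h,k\in\Z\big\}, \]
which has covolume $L^{-2}$. Let $v,v'$ be a reduced basis, with lengths $\lambda_1\le\lambda_2$. Then $\lambda_1\lambda_2\asymp L^{-2}$ and $\lambda_1\lesssim1/L\lesssim\lambda_2$.

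Write $v=(v_1,v_2)$, and let $h$ be the integer $Dv_1$, so that $|h|\le D\lambda_1\lesssim\sqrt N$. If $h=0$, then $D|v_2|\ge N$. Otherwise $D|v_2|\gtrsim N|h|^{1-\mu}$. In both cases we obtain $D\lambda_1\gtrsim N^{1/\mu}$, and
\beq\label{minima}
D|v_2|\gtrsim N^{(3-\mu)/2},\qquad\lambda_2\lesssim N^{-\delta_0}.
\eeq

The vector $v$ singles out a radius $\rho_0=-Rv_1/v_2$ at which differencing is inefficient. We write $b=b_0+b_1$, where $b_0(\rho)=b(\rho)\phi(M(\rho-\rho_0))$, and we will prove that
\beq\label{goal}
|S(b_0)|\lesssim N^2(M^{-1/4}+N^{-3\delta_0/2}),\qquad|S(b_1)|\lesssim N^2M^{-3/2}.
\eeq
These two bounds imply Proposition \ref{three}.

\subsection{Bounding the resonant shell}
We may assume that $b_0\ne0$, so that $\rho_0\asymp1$. Let $K_s$ be the kernel of Section \ref{S2} at time $t+s$, formed with the bump $\phi(\xi/2)$. Fourier inversion in the variable $|n|^2$ gives
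\[ S(b_0)=\int_\R\varpi(s)K_s(x)\,ds,\qquad\varpi(s)=N^2\int_0^\infty b_0(\sqrt r)\,e\big(N(R\sqrt r-Nsr)\big)\,dr. \]
Since $b_0$ has bounded total variation, van der Corput's lemma gives $|\varpi(s)|\lesssim N^{3/2}$.

Let $\mathcal J$ be the interval on which $|Ns-R/(2\rho_0)|\le C_0/M$, with $C_0$ a large constant. Outside $\mathcal J$, each integration by parts gains a factor $M/(N|Ns-R/(2\rho_0)|)$. As $|K_s|\lesssim N^3$, that region contributes $O(1)$. On $\mathcal J$ we apply Lemma \ref{kernel} with the best available fraction, and obtain
\[ |S(b_0)|\lesssim1+N^3\int_{\mathcal J}\theta(s)^{-3/2}ds,\qquad\theta(s)=\min_{a/q}\ \max\big(q/N,\ N|q(t+s)-a|\big)\le1. \]

Suppose that $s\in\mathcal J$ and $\theta(s)\le y\le1$. The minimizing fraction satisfies $q\le yN$ and $|t+s-a/q|\le y/(qN)$. Hence $|t-a/q|\lesssim1/N$, which forces $q\gtrsim q_*:=N^{1/\mu}$. An interval of length $O(1/N)$ contains $O(1+T^2/N)$ reduced fractions with $T\le q<2T$. Summing over dyadic $T$, we find
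\[ |\{s\in\mathcal J:\theta(s)\le y\}|\lesssim\frac y{q_*N}+\frac{y^2}N, \]
and this set is empty unless $y\gtrsim q_*/N$. We use this for dyadic $y\le M^{-1/2}$, and use $|\mathcal J|\lesssim1/(MN)$ where $\theta$ is larger. This gives
\[ N\int_{\mathcal J}\theta(s)^{-3/2}ds\lesssim M^{-1/4}+N^{1/2}q_*^{-3/2}=M^{-1/4}+N^{-3\delta_0/2}, \]
which is the first bound in (\ref{goal}).

\subsection{Differencing}
Let $c(n)$ be the summand of $S(b_1)$. Let $W_0\ge0$ be smooth, supported in $|y|\le1/2$, and of integral one. Then
\[ S(b_1)=D^{-3}\int_{|y|\le3N}\sum_nW_0\big((n-y)/D\big)c(n)\,dy. \]
By Cauchy--Schwarz,
\[ |S(b_1)|^2\lesssim\frac{N^3}{D^3}\sum_{h\in\Z^3}W(h/D)\sum_nc(n+h)\overline{c(n)}, \]
where $W$ is the autocorrelation of $W_0$. We apply Poisson summation in $n$, with dual variable $k$, and substitute $n=Ny-h/2$. Put $H=h/D$ and $Z=N(2th-k)/D$. Then $(H,Z)$ runs over the lattice $\Lambda^3\subset\R^6$ of pairs with $(H_i,Z_i)\in\Lambda$ for $i=1,2,3$. Since $N^6/D^3=N^4M^{-3}$, we obtain
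\[ |S(b_1)|^2\lesssim N^4M^{-3}|\Sigma|,\qquad\Sigma=\sum_{(H,Z)\in\Lambda^3}\chi(H,Z)\,I(H,Z), \]
where $\chi(H,Z)=(-1)^{h\cdot k}e(h\cdot x)$ and
\[ I(H,Z)=\int_{\R^3}\alpha(y,H)\,e\big(D(RH\cdot y/|y|+Z\cdot y)\big)\,dy. \]
With $\zeta=DH/N$, the amplitude is
\[ \alpha(y,H)=W(H)\,b_1(|y+\tfrac\zeta2|)\,\overline{b_1(|y-\tfrac\zeta2|)}\ e\Big(RN\big(|y+\tfrac\zeta2|-|y-\tfrac\zeta2|-\zeta\cdot y/|y|\big)\Big). \]
The expression multiplying $RN$ vanishes to third order in $\zeta$, and $N(D/N)^3=M^3$. Hence the derivatives of $\alpha$ of order $j$ are $O(M^{3j})$. Since $|\zeta|\le1/M$, on the support of $\alpha$ we have
\[ |H|\le1,\qquad1/4\le|y|\le3,\qquad\big||y|-\rho_0\big|\ge1/(2M). \]

It remains to show that $\Sigma=O(1)$. The term $(H,Z)=(0,0)$ is $O(1)$. Put $C_1=8|R|+1$. For $|Z|\ge C_1$, four integrations by parts give $|I|\lesssim(M^3/(D|Z|))^4$. For $r\ge1$ there are $O(L^6r^3)$ lattice points with $|H|\le1$ and $|Z|\le r$, so these terms contribute $O(M^CN^{-1})$.

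We may thus restrict attention to $|H|\le1$ and $|Z|\le C_1$. Every such lattice point has the form
\beq\label{coords}
(H,Z)=(v_1m+v_1'm',\ v_2m+v_2'm'),\qquad |m|\lesssim1/\lambda_1,\quad|m'|\lesssim1/\lambda_2,
\eeq
with $m,m'\in\Z^3$. We classify the terms by the size of
\[ \Delta=|H\times Z|=L^{-2}|m\times m'|. \]
In polar coordinates, with $V=V(\rho)=RH+\rho Z$,
\beq\label{polar}
I=\int_0^\infty\int_{S^2}\alpha(\rho\omega,H)\,e(D\,V\cdot\omega)\,d\omega\,\rho^2d\rho.
\eeq
For the inner integral we use the stationary phase formula
\beq\label{sphere}
\int_{S^2}\varphi(\omega)e(\xi\cdot\omega)\,d\omega=\sum_\pm\pm\frac{e(\pm|\xi|)}{i|\xi|}\,\varphi\Big(\pm\frac\xi{|\xi|}\Big)+O\big(\|\varphi\|_{C^{10}}|\xi|^{-2}\big).
\eeq

\subsection{The terms with $\Delta=0$}
A nonzero point with $\Delta=0$ has the form $(u_1n,u_2n)$, where $u\in\Lambda$ is primitive, $n\in\Z^3\setminus\{0\}$, and $|n||u|\lesssim1$.

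Suppose first that $u\ne\pm v$, so that $|u|\ge\lambda_2$. By (\ref{polar}) and (\ref{sphere}),
\[ |I|\lesssim M^C\int_{1/4}^3\frac{d\rho}{1+D|n||Ru_1+\rho u_2|}\lesssim\frac{M^C\log N}{D|n||u|}. \]
The sum over $n$ is $O(M^CD^{-1}|u|^{-3}\log N)$. For $r\ge\lambda_2$, there are $O(L^2r^2)$ points of $\Lambda$ with $|u|\le r$. Hence the sum of $|u|^{-3}$ is $O(L^2/\lambda_2)=O(L^3)$, and these terms contribute $O(M^CN^{-1/6}\log N)$.

Now suppose that $u=v$; the sign can be absorbed in $n$. The phase in (\ref{polar}) is $Dv_2(\rho-\rho_0)\,n\cdot\omega$. Split the sphere smoothly into a part where $|n\cdot\omega|\ge|n|/2$ and a part where $|n\cdot\omega|\le3|n|/4$. On the first part, integrate by parts four times in $\rho$. On the second, do so in the variable $n\cdot\omega/|n|$, using $|\rho-\rho_0|\ge1/(2M)$. This gives $|I|\lesssim M^C(D|v_2||n|)^{-4}$. By (\ref{minima}), these terms contribute $O(M^CN^{-2(3-\mu)})$.

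\subsection{The terms with $\Delta$ small}
Let $\Delta>0$, and put
\[ p=|R|\Delta/|Z|,\qquad\rho_*=-R\,H\cdot Z/|Z|^2, \]
so that $|V|^2=p^2+(\rho-\rho_*)^2|Z|^2$. Define $\alpha_\pm(\rho)=\rho^2\alpha(\pm\rho V/|V|,H)$ for $\rho>0$, and $\alpha_\pm(\rho)=0$ otherwise. We insert (\ref{sphere}) in (\ref{polar}) and substitute $\rho=\rho_*+p|Z|^{-1}\sinh s$. Since $\int_\R|V|^{-2}d\rho=\pi/(|R|\Delta)$, we get
\beq\label{cosh}
I=\sum_\pm\frac{\pm1}{iD|Z|}\int_\R\alpha_\pm\Big(\rho_*+\frac{p\sinh s}{|Z|}\Big)e(\pm Dp\cosh s)\,ds+O\Big(\frac{M^C}{D^2\Delta}\Big).
\eeq
The vector $V/|V|$ moves monotonically along half of a great circle, so $\alpha_\pm$ has total variation $O(M^C)$. By van der Corput's lemma and the inequality $\Delta\le|Z|$,
\beq\label{Ibound}
|I|\lesssim M^CD^{-3/2}\Delta^{-1}.
\eeq

\begin{lemma}\label{wedge}
For $\epsilon>0$, the number of points \textup{(\ref{coords})} with $0<\Delta\le\epsilon$ is $O(L^6\epsilon^2)$.
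\end{lemma}

\begin{proof}
We first show that there are $O(T_1^2T_2^2)$ orthogonal pairs of nonzero vectors $n,n'\in\Z^3$ with $|n|\le T_1$ and $|n'|\le T_2$. By symmetry we may assume that $1\le T_1\le T_2$. Write $n=jn_0$ with $n_0$ primitive. The lattice $\Z^3\cap n^\perp$ has covolume $|n_0|$, and so has a basis of vectors of length $O(|n_0|)$. It therefore contains $O(T_2^2/|n_0|)$ choices of $n'$. Summing over $|n_0|\le T_1/j$ and over $j$ proves the claim.

Now write $m'=jn$ with $n$ primitive. The nonzero vector $n'=m\times n$ is orthogonal to $n$, and $|n'|\le\epsilon L^2/j$. Given $n$ and $n'$, the vector $m$ is determined modulo $\Z n$. Since $|n|\lesssim1/\lambda_2\le1/\lambda_1$, there are $O(1/(\lambda_1|n|))$ choices for it. Grouping $|n|$ into dyadic ranges $T\lesssim1/\lambda_2$, we bound the count by a constant times
\[ \sum_{j\ge1}\sum_T\frac1{\lambda_1T}\,T^2\Big(\frac{\epsilon L^2}j\Big)^2\lesssim\frac{\epsilon^2L^4}{\lambda_1\lambda_2}\lesssim\epsilon^2L^6.\qedhere \]
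\end{proof}

Let $\epsilon\in[N^{-1/24},1]$ be a parameter, and note that $L^6D^{-3/2}=M^{9/2}$. By (\ref{Ibound}), Lemma \ref{wedge} and dyadic summation, the sum of $|I|$ over the points with $0<\Delta\le2\epsilon$ is $O(M^C\epsilon)$. We may therefore insert the factor $1-\phi(\Delta/\epsilon)$ in the remaining sum.

\subsection{Bounding the main term}
When $\Delta\ge\epsilon$, both $p$ and $|Z|$ are $\gtrsim\epsilon$. Stationary phase at $s=0$ in (\ref{cosh}) gives
\[ (1-\phi(\Delta/\epsilon))\,I=D^{-3/2}\sum_\pm\mathcal B_\pm(H,Z)\,e(\pm Dp)+O\big((M/\epsilon)^CD^{-2}\big), \]
where $\mathcal B_\pm$ is a constant multiple of $(1-\phi(\Delta/\epsilon))\,\alpha_\pm(\rho_*)\,|Z|^{-1}p^{-1/2}$. This function has $C^1$ norm $O((M/\epsilon)^C)$. It is supported where $|H|\le1$, $\Delta\ge\epsilon$ and $|Z|\le C_1$, the last because $|\rho_*|\le|R|/|Z|$. The error terms total $O((M/\epsilon)^CN^{-1/3})$. Writing $X=(H,Z)$, we are left with
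\[ \Sigma_\pm=D^{-3/2}\sum_{X\in\Lambda^3}\chi(X)\,\mathcal B_\pm(X)\,e(\pm Dp(X)). \]

We will find cancellation along short lattice segments. Choose an even multiple $u$ of $v$ with $|u|\asymp1/L$, and put $X_0=(u_1e_1,u_2e_1)\in\Lambda^3$, where $e_1,e_2,e_3$ is the standard basis of $\R^3$. Because the multiple is even, $\chi(X+jX_0)=\chi(X)e(j\xi)$ for some real $\xi$. Let $J=\lfloor L^{1/2}\rfloor$. We replace $X$ by $X+jX_0$, average over $1\le j\le J$, and freeze the amplitude at $X$. Since $J|X_0|\lesssim L^{-1/2}$, this gives
\beq\label{segments}
|\Sigma_\pm|\lesssim\Big(\frac M\epsilon\Big)^C\Big(L^{-1/2}+L^{-6}\sum_{X}\Big|\frac1J\sum_{j=1}^Je\big(j\xi\pm Dp(X+jX_0)\big)\Big|\Big),
\eeq
where $X$ runs over the $O(L^6)$ lattice points in the support of $\mathcal B_\pm$.

Let $\hat u=u/|u|$, and let $\partial$ denote differentiation in the direction $(\hat u_1e_1,\hat u_2e_1)$. Both $\Delta^2$ and $|Z|^2$ are polynomials in $X$, so by induction
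\[ \partial^5p=p\,\frac{\Pi(X,\hat u)}{(\Delta|Z|)^{10}} \]
for a fixed polynomial $\Pi$.

We claim that $\Pi(\cdot,\hat u)$ is not the zero polynomial for any unit vector $\hat u$. If it were, $p$ would be a polynomial on every line in this direction along which $\Delta>0$. If $\hat u_1\ne0$, consider the line through $(e_2,e_3)$, on which $p^2=R^2(1+s^2)/(1+\hat u_2^2s^2)$. If $\hat u_1=0$, consider the line through $(e_2,e_2+e_3)$, on which $p^2=R^2(1+s^2)/(2+s^2)$. In each case $p$ is an even, nonconstant function of $s$ of at most linear growth. It is therefore not a polynomial, which proves the claim.

By compactness, the largest coefficient of $\Pi(\cdot,\hat u)$ is bounded below uniformly in $\hat u$. The sublevel set estimate for polynomials (see \cite{CW}) then provides an absolute $c_0>0$ such that, in a fixed ball, the set $\{|\Pi|\le\tau\}$ has measure $O(\tau^{c_0})$. We take
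\[ \tau=N^{-\min(\delta_0,1/500)}. \]
By (\ref{minima}), $\Lambda^3$ has a fundamental cell of diameter $O(\tau)$ and volume $L^{-6}$. So only $O(L^6\tau^{c_0})$ of the points $X$ in (\ref{segments}) have $|\Pi(X,\hat u)|\le\tau$, and we estimate these trivially.

For every other $X$, the quantities $\Pi$, $\Delta$ and $|Z|$ vary by at most a factor $2$ along the segment, because $\tau,\epsilon\ge L^{-1/4}$. Note that $DL^{-5}=L^{-1}M^{-3}$. Hence the fifth derivative in $j$ of the phase in (\ref{segments}) has constant sign and is comparable to a number $\lambda$ with
\[ L^{-1}M^{-3}\epsilon\tau\lesssim\lambda\lesssim L^{-1}\epsilon^{-20}. \]
Van der Corput's fifth derivative test (Theorem 5.13 of \cite{Ti}) states that, for such a phase, the average over $1\le j\le J$ is $O(\lambda^{1/30}+J^{-1/8}\lambda^{-1/30})$. Here this is
\[ O\big((M/\epsilon)^C\tau^{-1}L^{-1/40}\big)=O\big((M/\epsilon)^CN^{-1/500}\big). \]

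Collecting all the contributions, we have shown that
\[ |\Sigma|\lesssim1+M^C\big(\epsilon+\epsilon^{-C}N^{-c}\big), \]
where $c>0$ depends only on $\mu$. Take $\epsilon=N^{-c'}$ with $c'=\min(c/(2C),1/24)$, and then take $\eta$ small. It follows that $\Sigma=O(1)$. This gives the second bound in (\ref{goal}), and completes the proofs of Proposition \ref{three} and Theorem \ref{T3}.

\end{document}
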